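# Convergence and blow-up for the Moser–Trudinger heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm, Robert and Struwe asked whether their Moser–Trudinger heat flows converge whenever the energy stays bounded. We prove that the answer is yes when the Dirichlet integral is fixed, and no, on every smooth bounded domain, when the volume is fixed. In the second case every divergent solution is, for all large times, asymptotic to a sum of simple, separated, interior bubbles. We also find the exact blow-up rate for one bubble of large volume.

## 1. Results

Let Ω ⊂ ℝ² be a smooth bounded connected domain. Put

$$E(u)=\tfrac12\int_\Omega(e^{u^2}-1),\qquad D(u)=\int_\Omega|\nabla u|^2 .$$

For smooth data $0\le u_0\not\equiv0$ vanishing on ∂Ω, consider

$$u_te^{u^2}=\Delta u+\lambda(t)ue^{u^2},\qquad u|_{\partial\Omega}=0 .$$

In the *volume flow*, λ is chosen so that $E\equiv c_0$. In the *Dirichlet flow*, it is chosen so that $D$ is constant. Write $\gamma(t)=\max u(t)$. We say that the flow *converges* if $u(t)\to u_\infty$ in $C^\infty(\overline\Omega)$ and $\lambda(t)\to\lambda_\infty>0$ as $t\to\infty$, where $u_\infty>0$ solves $-\Delta u_\infty=\lambda_\infty u_\infty e^{u_\infty^2}$.

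### Previous results

Lamm, Robert and Struwe [LRS, Theorem 1.1] proved that the solution exists as long as $E$ stays bounded. In that case, along *some* sequence $t_k\to\infty$, it converges weakly to a stationary solution $u_\infty$. Either the convergence is strong, or

$$|\nabla u(t_k)|^2dx\rightharpoonup|\nabla u_\infty|^2dx+\sum_i4\pi l_i\delta_{x_i},\qquad l_i\in\mathbb N,\quad x_i\in\overline\Omega .$$

They asked whether all solutions with bounded energy converge.

The preprint [DMM] states that for the Dirichlet flow, along a blow-up sequence of times, $u_\infty=0$ and the $x_i$ are interior, so that $D\in4\pi\mathbb N$. It leaves open whether $l_i=1$, and it does not exclude blow-up. We do not use it.

For *stationary* solutions, Druet and Thizy [DT] proved that blow-up has zero weak limit and simple, distinct, interior bubbles. The energy then approaches $4\pi N$ from above [MM, DMMT, MMT]. These results need exact solutions: quantization fails for Palais–Smale sequences [CT].

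### New results

**Theorem 1.** The Dirichlet flow exists for all time, with no assumption on $E$. Either $E(u(t))\to\infty$, or the flow converges. This holds at every level of $D$, including the levels $4\pi N$.

**Theorem 2.** If a solution of the volume flow does not converge, then $\gamma(t)\to\infty$. Moreover there are $N\ge1$ and $r>0$, and for all large $t$ there are points $a_j(t)$ and scales $\mu_j(t)$, $1\le j\le N$, such that:

1. the discs $B_{2r}(a_j(t))$ are disjoint and contained in Ω;
2. $\log\mu_j^{-2}\asymp\gamma^2\asymp1/\lambda$, and $\gamma\le Ct^{1/4}$;
3. as $t\to\infty$,

$$\Big\|u(t)-\sum_{j=1}^N\mathcal M_j\Big\|_{H_0^1}\to0,\qquad \mathcal M_j=(\log\mu_j^{-2})^{-1/2}\log_+\frac{r^2}{\max(\mu_j,|x-a_j|)^2}.$$

In particular $u(t)\rightharpoonup0$ and $|\nabla u(t)|^2dx-4\pi\sum_j\delta_{a_j(t)}\rightharpoonup0$.

Let $G$ be the Dirichlet Green function. Define the harmonic radius $\mathcal R$ by $G(a,x)=\frac1{2\pi}\log\frac{\mathcal R(a)}{|x-a|}+O(|x-a|)$. Let $c_{4\pi}=\sup\{E:D\le4\pi\}$. By [CC, F], $2c_{4\pi}\ge\pi e\max\mathcal R^2$.

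**Theorem 3.** (a) Suppose that $2c_0>\pi e\max\mathcal R^2$ and that Theorem 2 applies with $N=1$. Then $a_1(t)\to a_\infty\in\Omega$, and

$$\lim_{t\to\infty}\frac{\gamma(t)^4}{t}=\frac{24\pi}{c_0}\log\frac{2c_0}{\pi e\,\mathcal R(a_\infty)^2}.$$

(b) For every $c_0>c_{4\pi}$ there is $\varepsilon>0$ such that every solution of the volume flow with $D(u_0)<4\pi+\varepsilon$ blows up as in (a). Such initial data exist.

We do not decide whether $N\ge2$ occurs, or whether the centres converge outside the setting of Theorem 3.

The main step is a formula for the speed of the scale of a bubble, with errors controlled by the dissipation (Proposition 11). Lemma 13 carries this control across the times at which the flow is far from stationary.

## 2. Preliminaries

Constants $c,C>0$ may depend on the solution but not on time. Let $\varphi>0$ be the first Dirichlet eigenfunction, with eigenvalue $\lambda_1$. After a time shift, $u$ is smooth up to $t=0$ and $u(0)\ge c\varphi$.

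We use the time $s=\int_0^t\lambda\,dt$, and a prime denotes $d/ds$. Put

$$f=-\Delta u,\quad K=e^{-u^2}f=\lambda(u-u'),\quad \rho=e^{u^2/2},\quad \nu=\lambda u^2e^{u^2},$$

$$\|h\|=\|\rho h\|_{L^2(\Omega)},\qquad \delta^2=\lambda\|u'\|^2=\lambda^{-1}\|u_t\|^2 .$$

**Global existence.** The function $w=e^{-s}u$ solves $w_t=e^{-u^2}\Delta w$. Hence

$$\gamma(s_2)\le e^{s_2-s_1}\gamma(s_1)\qquad(s_1\le s_2).\tag{1}$$

Since $ce^{-\lambda_1t}\varphi$ is a subsolution, $e^{s-\lambda_1t}\le C\|u\|_{L^2}\le C$. So $s$, $u$ and $E$ are bounded on bounded $t$-intervals, and the continuation result of [LRS] gives global existence.

From now on $E$ is bounded, with limit $E_\infty>0$. Then $D\asymp1$; for the volume flow the lower bound follows from Moser's inequality. The constraint says that $u_t$ is orthogonal to $u$, respectively to $K$, in the inner product of $\|\cdot\|$. This gives the following identities, which also define the dissipation σ.

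| flow | $\int\nu$ | $\lVert K\rVert^2/\lambda$ | σ |
|---|---|---|---|
| volume | $D$ | $D+\delta^2$ | $-D'/2=\delta^2$ |
| Dirichlet | $D+\delta^2$ | $D$ | $E'=\delta^2/\lambda$ |

Thus $\int\sigma\,ds<\infty$. Since $2E\le\int u^2e^{u^2}\le C\gamma^2$, we have $c\gamma^{-2}\le\lambda\le C(1+\delta^2)$. With (1), this forces $s\to\infty$. Also

$$\begin{aligned}\delta\le1&\ \Longrightarrow\ \lambda+\textstyle\int\nu+\|K\|^2/\lambda\le C,\quad\delta^2\le C\sigma;\\ \delta\ge\delta_0&\ \Longrightarrow\ 1+\|K\|^2/\lambda\le C(\delta_0)\sigma .\end{aligned}\tag{2}$$

So $\{\delta\ge\delta_0\}$ has finite $s$-measure for each $\delta_0>0$. Fix $s$-times $\tau_n$ with $\frac12\le\tau_{n+1}-\tau_n\le1$ and $\delta(\tau_n)\to0$.

Let $U(y)=-\log(1+|y|^2)$. We use the following result.

**Concentration points** [LRS, Theorem 4.2]. Take times tending to infinity with $\delta\to0$ and $\gamma\to\infty$. Along a subsequence there are finitely many points $x_j$, with $x_1$ a maximum point, having the following properties. Put $\gamma_j=u(x_j)$ and $r_j^2\nu(x_j)=4$. Then $r_j\to0$, and $\operatorname{dist}(x_j,\partial\Omega)/r_j\to\infty$, and $|x_i-x_j|/r_j\to\infty$ for $i\ne j$. Moreover

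$$\gamma_j\big(u(x_j+r_j\,\cdot)-\gamma_j\big)\to U\ \text{ locally uniformly},\qquad \min_j|x-x_j|^2\nu(x)\le C.\tag{3}$$

The next estimate holds at all times.

**Lemma 4.** Let $O\subset\Omega$ be open, with $u\le1$ on $\partial O$ during a time interval. For $p=4,6$ put $\zeta=(\rho-2)_+1_O$ and $I_p=1+\int\zeta^p$. Then $\|\zeta^{p-1}\|_{L^2}\le C\gamma\|K\|I_p$, and

$$|(\log I_p)'|\le C\gamma^2\delta\ \text{ if }\delta\le1,\qquad|(\log I_p)'|\le C(\delta_0)\gamma^2\sigma\ \text{ if }\delta\ge\delta_0 .$$

*Proof.* Testing $-\Delta u=K\rho^2$ with $\zeta^{p-1}/\rho$ gives

$$\int\zeta^{p-2}\rho^{-2}|\nabla\zeta|^2\le\gamma\|K\|\,\|\zeta^{p-1}\|_{L^2}.$$

The embedding $W^{1,1}\subset L^2$ and Cauchy–Schwarz give

$$\|\zeta^{p-1}\|_{L^2}^2\le C\int\zeta^{p-2}\rho^2\cdot\int\zeta^{p-2}\rho^{-2}|\nabla\zeta|^2 .$$

As $\int\zeta^{p-2}\rho^2\le CI_p$, the first claim follows. Hence $dI_p/dt=p\int\zeta^{p-1}\rho uu_t$ is bounded in modulus by $C\gamma^2\|u_t\|\|K\|I_p$. Writing $u_t=\lambda u-K$, it is also bounded by $C\gamma^2(\lambda+\|K\|^2)I_p$. Now use (2). ∎

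## 3. The compact case

**Proposition 5.** If $\liminf\gamma<\infty$, the flow converges.

*Proof.* We follow Simon's method [S]. By (1), γ is bounded along a subsequence of $(\tau_n)$. Along a further subsequence, $(u,\lambda)$ converges in $X=(H^2\cap H_0^1)\times\mathbb R$ to a positive stationary pair $(u_\infty,\lambda_\infty)$.

Let $\mathcal F(u,\lambda)=\frac12D-\lambda(E-c_0)$ for the volume flow, and $\mathcal F=E-\frac1{2\lambda}(D-D(u_0))$ for the Dirichlet flow. The gradient $\nabla\mathcal F:X\to L^2\times\mathbb R$ is analytic near this critical pair, and its derivative is Fredholm of index zero. Under these hypotheses [FM, Theorem 2] gives

$$|\mathcal F-\mathcal F(u_\infty,\lambda_\infty)|^\theta\le C\|\nabla\mathcal F\|_{L^2\times\mathbb R}$$

in a neighbourhood $\mathcal U$, for some $\theta\in[\frac12,1)$. Along the flow this reads $\mathcal E^\theta\le C\sqrt\sigma$, where $\mathcal E=\int_s^\infty\sigma$.

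Put $A=3(1+\max u_\infty)$, and shrink $\mathcal U$ so that $\gamma\le A/3$ there. By elliptic compactness there is $\varepsilon>0$ such that $(u,\lambda)\in\mathcal U$ whenever $\delta\le\varepsilon$ and

$$\gamma\le A,\qquad\|u-u_\infty\|_{L^2}\le\varepsilon .$$

If $\delta\ge\varepsilon$, then $\mathcal E^\theta\le C\sqrt\sigma$ holds by (2). So, as long as these two conditions hold and the flow is not stationary,

$$\|u'\|_{L^2}\le C\sqrt\sigma\le-C(\mathcal E^{1-\theta})' .$$

Start at a late time of the subsequence. By integration the second condition persists. The first persists by (1), because every later time is preceded, within distance 1, by a time with $\delta\le\varepsilon$. Thus $u$ is bounded and tends to $u_\infty$ in $L^2$.

The function $s(t)$ is uniformly continuous, since $\lambda\le C(1+dE/dt)$. On intervals $[t_0,t_0+2]$, apply the Krylov–Safonov estimate and then the $W_p^{2,1}$ estimates to $w=e^{s(t_0)-s}u$. They bound λ in every $L^p$ on such intervals. Schauder estimates then bound all derivatives of $u$, uniformly in time. ∎

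**In Sections 4–7 we assume $\gamma(t)\to\infty$.**

## 4. Almost superharmonicity and the boundary

**Lemma 6.** We have $\log\gamma=O(\sqrt s)$ as $s\to\infty$, and $K\ge-Ce^{-c_1s}\varphi$ for some $c_1>0$. Consequently

$$u(\tilde s)\le e^{\tilde s-s}u(s)+Ce^{-c_1s/2}\varphi\qquad(s\le\tilde s\le s+1).\tag{4}$$

*Proof.* Take $O=\Omega$ and $\Phi=\max(\log I_4,\gamma^2/2)$. By (3), $I_4\ge ce^{\gamma^2}/\gamma^2$ at late times with small δ. At those times $(\log\Phi)'\le C\delta$. At the other late times $(\log\Phi)'\le C\sigma$, by (1), (2) and Lemma 4. Cauchy–Schwarz gives the first claim.

Next, $\lambda\le\lambda_1-c$ whenever δ is small enough. Otherwise there is a sequence with $\delta\to0$, $\lambda\to\lambda_*\ge\lambda_1$ and $u\rightharpoonup u_*$. Then $\int u^2e^{u^2}$ is bounded. Vitali's theorem gives $E(u_*)>0$ and $\lambda_1\int u_*\varphi=\lambda_*\int u_*e^{u_*^2}\varphi$, which is impossible.

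The function $K$ vanishes on ∂Ω and satisfies

$$K_t=e^{-u^2}\Delta K+\lambda(1-2u^2)K+2uK^2 .$$

So $K\ge-k(t)\varphi$, where $k(0)$ is large and

$$\frac{d}{dt}\log k=\max_x\big[\lambda(1-2u^2)-\lambda_1e^{-u^2}\big].$$

The right side is always at most λ. For small δ it is at most $-\min(\lambda,\lambda_1-\lambda)\le-c_1\lambda$. The remaining times have finite $s$-measure, so $k\le Ce^{-c_1s}$. Finally, (4) follows from $u'=u-K/\lambda$ and $1/\lambda\le C\gamma^2$. ∎

**Lemma 7.** $u\ge ce^{-c_1s/4}\varphi$ for all $s\ge0$.

*Proof.* Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and fix $\theta\in(0,1)$. We claim that there is $d_0>0$ with the following property for large $n$: if $u(\tau_n,x)\ge1$ and $d(x)\le d_0$, then $u(\tau_n)\ge3$ somewhere in $B_{\theta d(x)}(x)$.

Otherwise, rescale by $d(x)\to0$ around counterexamples. For every set $S$ and every $L>0$,

$$\int_S|f|\le C\Big(\lambda\int_Se^{u^2}\Big)^{1/2}\le C\big(L^{-2}+e^{L^2}|S|\big)^{1/2}.$$

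So the rescaled functions converge weakly to a harmonic function on a half-plane, with finite energy and zero boundary values. This limit is zero. On $B_\theta$ the rescaled functions are bounded by 3, and their Laplacians tend to zero in $L^2$. Their values at the centre therefore tend to zero, a contradiction.

Let $d_n$ be the distance from $\{u(\tau_n)\ge3\}$ to ∂Ω. The claim and (4) give $d_{n+1}\ge\min(d_0,d_n/(1+\theta))$ for large $n$. Since θ is arbitrary, $d_n\ge e^{-o(n)}$. By (3), $\int_{B_{r_1}(x_1)}f\ge c/\gamma$. Hence $\int f_+\varphi\ge e^{-o(n)}$ at time $\tau_n$.

We now use the standard bounds

$$c\,\varphi(x)\varphi(z)\le G(x,z)\le C\frac{\varphi(x)}{\varphi(z)}\log\frac C{|x-z|}.$$

Splitting at $|x-z|=e^{-\gamma^2}$ shows that

$$\int_\Omega\log\frac{C}{|x-z|}\,e^{u^2(z)}dz\le C\gamma^2 .\tag{5}$$

Green's formula and Lemma 6 give $u(\tau_n)\ge(e^{-o(n)}-C\gamma^2e^{-c_1\tau_n})\varphi$. Inequality (4) transfers this to $[\tau_{n-1},\tau_n]$. Bounded times are covered by Hopf's lemma. ∎

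**Lemma 8.** $u$ is uniformly bounded in a fixed neighbourhood of ∂Ω.

*Proof.* We adapt the inversion and moving plane argument of [FLN], adding a margin that absorbs the negative part of $K$.

Fix a boundary point. Invert in an exterior tangent disc and rescale, so that the new domain $\tilde\Omega$ lies in $B_1$ and touches $\partial B_1$ only at the image $y_0$ of that point. In the new variable,

$$u_t=A\Delta u+\lambda u,\qquad A=\text{const}\cdot|y|^4e^{-u^2},\qquad A\Delta u=-K .$$

Let $\mathbf e$ be a unit vector with $|\mathbf e-y_0|\le\varepsilon$, and let $1-\varepsilon\le\theta<1$. Put $\xi=y\cdot\mathbf e-\theta$, $\Sigma=\tilde\Omega\cap\{\xi>0\}$ and $y^*=y-2\xi\mathbf e$. A star denotes evaluation at $y^*$. For small ε, on Σ we have $y^*\in\tilde\Omega$, $|y^*|\le|y|$ and $\varphi\le C\varepsilon$. Define

$$z=u^*-u-b(t)\xi,\qquad b(t)=\sqrt\varepsilon\int_t^\infty(1+\gamma)e^{-c_1s}dt\le C\sqrt\varepsilon\,e^{-c_1s/2}.$$

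For small ε we have $z\ge0$ at $t=0$ by Hopf's lemma, and $z\ge0$ on ∂Σ by Lemma 7. In Σ,

$$z_t=A^*\Delta z+\lambda z+(1-A^*/A)K+(\lambda b-b_t)\xi .$$

Let $\Theta=(|y^*|/|y|)^4e^{u^2-(u+b\xi)^2}$. Then $0\le1-\Theta\le C(1+\gamma)\xi$, and $|A^*/A-\Theta|\le C_T|z|$ for $t\le T$. By Lemma 6,

$$z_t\ge A^*\Delta z-C_T|z|+(\sqrt\varepsilon-C\varepsilon)(1+\gamma)e^{-c_1s}\xi .$$

For small ε, the maximum principle gives $z\ge0$ for all time.

Thus $\partial_{\mathbf e}u\le0$ where $y\cdot\mathbf e\ge1-\varepsilon$. For $y$ near $y_0$, it follows that $u\ge u(y)$ on a sector of fixed size with vertex $y$. So $u(y)\le C\|u\|_{L^1}\le C$. Compactness of ∂Ω finishes the proof. ∎

## 5. Bubbles and their speed

In this section we work along a sequence $s\to\infty$ with $\delta\to0$, and pass to subsequences freely. By Lemma 8, the $x_j$ lie in a fixed compact subset of Ω. By Lemma 6 and (5), $\int f_-$ and $\sup_x\int G(x,\cdot)f_-$ are $O(\gamma^{-10})$.

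Given a centre $a$ and a scale μ, define Γ and ℓ by

$$\lambda\mu^2\Gamma^2e^{\Gamma^2}=4,\qquad \ell=\log\mu^{-2}=\Gamma^2+\log(\lambda\Gamma^2/4).$$

In the variable $y=(x-a)/\mu$, with $\langle y\rangle=(1+|y|^2)^{1/2}$, put

$$\eta=\Gamma(u-\Gamma),\quad v=u/\Gamma=1+\eta/\Gamma^2,\quad m=e^{u^2-\Gamma^2}=e^{2\eta+\eta^2/\Gamma^2},\quad H=u'/\Gamma .$$

Then, with integrals over the rescaled domain,

$$g:=-\Delta\eta=4(v-H)m,\qquad 4\int H^2m=\delta^2,\qquad\int\frac{g^2}m\le C,\qquad\int m\le C\lambda\Gamma^2.\tag{6}$$

Taking $(a,\mu)=(x_j,r_j)$, we obtain $\lambda\gamma_j^2\ge c$ and $\ell=\Gamma^2+O(\log\Gamma)$.

Let $\mathcal TF(y)=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}F(z)\,dz$, so that $\mathcal T(4e^{2U})=U$. For $0<\vartheta\le\frac12$,

$$|\mathcal TF(y)|\le C\big(\vartheta^{-1}\|F\|_{L^1}+\vartheta^{1/2}\|\langle z\rangle F\|_{L^2}\big)\log(2+|y|).\tag{7}$$

To see this, use Cauchy–Schwarz on $\{|z|<\vartheta\}\cup\{|z-y|<\vartheta\langle y\rangle\}$, and bound the kernel elsewhere.

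**Lemma 9.** Let $\gamma_j\ge c\gamma$, $(a,\mu)=(x_j,r_j)$ and $0<\theta<\frac12$. The disc $|x-a|\le e^{-\theta\Gamma^2}$ contains no other $x_i$, and in it

$$|\eta-U|\le o(1)\log(2+|y|),\qquad m\le C\langle y\rangle^{-2-2\theta}.$$

*Proof.* Put $\varrho=e^{-\theta\Gamma^2/2}$. For fixed $L$, Green's formula $\Gamma^2=\Gamma\int G(a,\cdot)f$ gives

$$4\pi+o(1)\ge(1-o(1))\int_{|y|<L}g_++(\theta-o(1))\int_{L<|y|<\varrho/\mu}g_+ .$$

By (3) and (6), $g\to4e^{2U}$ in $L^1_{loc}$, and $\int4e^{2U}=4\pi$. Hence $g1_{|y|<\varrho/\mu}\to4e^{2U}$ in $L^1(\mathbb R^2)$.

Another point $x_i\in B_{\varrho/2}(a)$ would contribute at least $c\Gamma/\gamma_i\ge c$ to $\int|g|$, at $|y|\to\infty$. So there is none.

By (3), $\langle y\rangle^2v^2m\le C$ on $B_{\varrho/4}(a)$. This gives $\langle y\rangle^2m\le C$ where $v^2\ge\theta/2$. Elsewhere in that disc, $|y|^2m\le\lambda\Gamma^2\varrho^2e^{\theta\Gamma^2/2}\to0$. So the restriction $\hat g$ of $g$ to that disc satisfies $\|\langle y\rangle\hat g\|_{L^2}\le C$, by (6). Since $\|f\|_{L^1}\le C$, Green's formula gives

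$$\eta=\eta(0)+\mathcal T\hat g+h,\qquad h(0)=0,\quad|\nabla h|\le C\Gamma\mu/\varrho\qquad(\mu|y|\le\varrho/8).\tag{8}$$

Apply (7) to $\hat g-4e^{2U}$ to get the first estimate for $\mu|y|\le\varrho^2$. It implies $2+\eta/\Gamma^2\ge1+2\theta-o(1)$ there, and the second estimate follows. ∎

We need parameters that depend smoothly on time. For $q=(a,\mu)$ in the upper half-space, put

$$\omega_q=\frac{\mu}{\mu^2+|x-a|^2},\qquad J(q)=\int_\Omega\rho\,\omega_q .$$

A **bubble** is a critical point $q$ of $J$ that satisfies, with $L=5$,

$$\int_{B_\mu(a)}\nu\ge1/L,\qquad\mu^2\nu\le L\ \text{ on }B_\mu(a).\tag{9}$$

**Lemma 10.** Each $x_j$ with $\gamma_j\ge c\gamma$ gives a bubble $q_j=(a_j,\mu_j)$ with $|a_j-x_j|=o(r_j)$ and $\mu_j\sim r_j$. It is a nondegenerate critical point, and it satisfies (9) strictly. Conversely, a critical point that satisfies $\mu\le e^{-c\gamma^2}$ and (9), for any fixed $c$ and $L$, is eventually such a $q_j$.

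*Proof.* Rescale around $(x_j,r_j)$ and divide $J$ by $r_je^{\gamma_j^2/2}$. It becomes $\int\sqrt m\,\omega_q\,dy$. Put $R=\Gamma^{100}$. By Lemma 9, $\|\sqrt m-e^U\|_{L^2(B_R)}\to0$. By (6), the region $|y|>R$ contributes $O(\Gamma/R)$. So the normalized $J$ converges in $C^2_{loc}$ to

$$J_0(q)=\int_{\mathbb R^2}\omega_{(0,1)}\omega_q=\frac{\pi d}{\sinh d},$$

where $d$ is the hyperbolic distance from $q$ to $(0,1)$. (By Möbius invariance it suffices to compute the integral for $a=0$.) The only critical point of $J_0$ is $(0,1)$, and the Hessian there is $-\frac\pi3\,\mathrm{Id}$. Together with (3), this proves the first part.

For the converse, (9) and (3) give $|a-x_j|\le C\mu$ for some $j$. If $r_j/\mu\to\infty$, then $\mu^2\nu\to0$ on $B_\mu(a)$, contradicting (9). So $r_j\le C\mu$, which gives $\gamma_j\ge c\gamma$. If $r_j/\mu\to0$, then Lemma 9 with small θ gives $\mu^2\nu\to0$ on $B_\mu(a)$, outside a disc of radius $o(\mu)$. This contradicts the two conditions (9) taken together. Hence $q$ stays in a compact set after rescaling, and so $q=q_j$. ∎

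Now centre the variables at such a bubble. The estimates of Lemma 9 and formula (8) remain valid. By the implicit function theorem, the bubble moves smoothly in time.

**Proposition 11.** There is a disc $B$ centred at $a$, of radius between $\mu R/4$ and $\mu R/2$, with the following property. Put $\Lambda=\int_Buf$ and $P=\Gamma\int_{\Omega\setminus B}G(a,\cdot)f_+\ge0$. Then $\Lambda\to4\pi$, $|\ell'|\le C\Gamma^2\delta$, and

$$\frac{2\pi}3\frac{\ell'}{\Gamma^2}=\Lambda-4\pi-\frac{4\pi+o(1)}{\Gamma^4}+O(\delta^2+\delta\Gamma^{-2}),\tag{10}$$

$$\frac{\Gamma^2}{4\pi}(4\pi-\Lambda)=1+(1+o(1))\log\frac{\lambda\Gamma^2\mathcal R(a)^2}4+P+o(1).\tag{11}$$

The term $4\pi\Gamma^{-4}$ is the parabolic counterpart of the one found in [MM, DMMT].

*Proof.* Put $\epsilon=\delta+\Gamma^{-2}$ and $\psi=\eta-U$. Let $Z_0=\frac{1-|y|^2}{1+|y|^2}$ and $Z_i=\frac{2y_i}{1+|y|^2}$ for $i=1,2$. Use (8) with $\theta=\frac14$. Lemma 9 with $\theta=\frac18$, together with (6), gives

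$$\|\hat g\|_{L^1(|y|>L)}+\|\langle y\rangle\hat g\|_{L^2(|y|>L)}\le CL^{-1/8}\qquad(L\ge1).\tag{12}$$

*Step 1: the linear estimate.* Let $b=\sup_{B_R}|\psi|/\log(2+|y|)$, so that $b\to0$. We claim that $b\le C\epsilon$. On $B_R$ we have $m\le C\langle y\rangle^{-3}$, and Taylor expansion gives

$$-\Delta\psi=8e^{2U}\psi+F,\qquad\|F\|_{L^1}+\|\langle y\rangle F\|_{L^2}\le C(b^2+\epsilon).$$

The equation $\nabla J=0$ says that $\int\sqrt m\,e^UZ_i=0$. Hence $\int_{B_R}\psi e^{2U}Z_i=O(b^2+\epsilon)$ for $i=0,1,2$.

Suppose that $b/\epsilon\to\infty$. Then $\psi/b$ converges locally uniformly to a solution of $-\Delta\psi_\infty=8e^{2U}\psi_\infty$. It grows at most logarithmically, and $\int\psi_\infty e^{2U}Z_i=0$. In the $k$-th Fourier mode, the regular solutions are the multiples of $|y|^k(k+Z_0)$. So $\psi_\infty$ lies in the span of the $Z_i$, and therefore vanishes. Now (7), (8) and (12) give $b=o(b)$, a contradiction. This proves the claim.

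Interior gradient estimates on dyadic annuli, and Taylor expansion, then give

$$\int_{B_{R/2}}|y\cdot\nabla\psi|^2m\le C\epsilon^2,\qquad\|\sqrt m-e^U\|_{L^2(B_R)}+\|\sqrt m-ve^U\|_{L^2(B_R)}\le C\epsilon.\tag{13}$$

*Step 2: the Pohozaev identity.* Let $\beta=\int_{B_{R'}}g$, where $R'\in[R/4,R/2]$. By (12), β depends on $R'$ only up to $O(\Gamma^{-6})$. We claim that

$$\Big\|\nabla\eta+\frac\beta{2\pi}\frac y{|y|^2}\Big\|_{L^2(R/4<|y|<R/2)}=O(\Gamma^{-6}).$$

To prove this, differentiate (8) and split the integral into three parts. For $|z|<\sqrt R$, the kernel $(y-z)/|y-z|^2$ differs from $y/|y|^2$ by $O(R^{-3/2})$. For $R/8<|z|<R$, use Young's convolution inequality and the $L^2$ bound in (12). Elsewhere the kernel is $O(1/R)$, and the $L^1$ bound in (12) applies.

Hence we can choose $R'$ so that

$$\int_{B_{R'}}g\;y\cdot\nabla\eta=-R'\int_{\partial B_{R'}}\Big((\partial_r\eta)^2-\tfrac12|\nabla\eta|^2\Big)=-\frac{\beta^2}{4\pi}+O(\Gamma^{-6}).$$

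Let $B=B_{\mu R'}(a)$. In the rest of this step, integrals are over $B_{R'}$. Since $\nabla m=2vm\nabla\eta$, integration by parts gives

$$\frac{\beta^2}{4\pi}=4\int m+4\int Hm\,y\cdot\nabla\eta+O(\Gamma^{-6}).$$

Also $\beta=4\int(v-H)m$ and $\Lambda=4\int v(v-H)m$. Forming $\Lambda-2\beta+\beta^2/4\pi$, we get

$$\Lambda-4\pi+\frac{(\beta-4\pi)^2}{4\pi}=4\int(v-1)^2m+4\int Hm\,(2-v+y\cdot\nabla\eta)+O(\Gamma^{-6}).$$

Here $2-v+y\cdot\nabla\eta=Z_0+y\cdot\nabla\psi-\eta/\Gamma^2$. Put $T=4\int HmZ_0=O(\delta)$. Since $\int_{\mathbb R^2}U^2e^{2U}=2\pi$, (13) shows that the right side equals $(8\pi+o(1))\Gamma^{-4}+T+O(\delta\epsilon)$. Since $\int_{\mathbb R^2}Ue^{2U}=-\pi$,

$$\Lambda-\beta=\Gamma^{-2}\int\eta g=-(4\pi+o(1))\Gamma^{-2}.\tag{14}$$

Step 1 gives $\beta-4\pi=O(\epsilon)$, so $\Lambda-4\pi=O(\delta+\Gamma^{-4})$. By (14), $(\beta-4\pi)^2/4\pi=(4\pi+o(1))\Gamma^{-4}+O(\delta\epsilon)$. Therefore

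$$T=\Lambda-4\pi-(4\pi+o(1))\Gamma^{-4}+O(\delta\epsilon).$$

*Step 3: the speed.* Differentiate $\nabla J=0$ in $s$. Use the rescaled centre and $\log\mu$ as coordinates, with the normalization frozen at the given time. By (13), the Hessian is $-\frac\pi3\mathrm{Id}+O(\epsilon)$. Since $\rho'=\Gamma^2vH\rho$, the partial $s$-derivative of the gradient is

$$\Gamma^2\int vH\sqrt m\,e^U\,(Z_1,Z_2,-Z_0)\,dy=O(\Gamma^2\delta).$$

By (13) and $v\le C$, its last component is $-\Gamma^2(T/4+O(\delta\epsilon))$. Hence

$$\ell'=-2(\log\mu)'=\Gamma^2\Big(\frac3{2\pi}T+O(\delta\epsilon)\Big).$$

This proves (10) and the bound on $\ell'$.

*Step 4: Green's formula.* We have $\int_{\mathbb R^2}e^{2U}\log|y|=0$ and $\eta(0)\to0$. So Green's formula at $a$ gives

$$\Gamma^2=\frac\beta{4\pi}\big(\ell+\log\mathcal R(a)^2\big)+P+o(1).$$

Insert $\ell=\Gamma^2+\log(\lambda\Gamma^2/4)$ and (14) to obtain (11). ∎

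Set $Y=\lambda\gamma^2$. Quantities attached to $q_j$ carry the index $j$.

**Proposition 12.** Suppose also that $Y\le M$. Then all $\gamma_j\asymp\gamma$, and the bubbles are exactly $q_1,\dots,q_N$, where $4\pi N=\lim_{t\to\infty}D$. Their centres stay apart, and $u\to0$ uniformly away from them. In a fixed neighbourhood of $a_j$ we have $u^2\le\Gamma_j^2+o(1)$. For some $\alpha=\alpha(M)>0$,

$$\int e^{\alpha\gamma u}\le C,\qquad 2E=\sum_j\frac{4\pi}{\lambda\Gamma_j^2}+o(1),\qquad D=\sum_j\Lambda_j+S+O(\delta\gamma^{-2}),\tag{15}$$

where $0\le S\le C\gamma^{-4}$. If $N=1$, then $P_1\to0$.

*Proof.* The heights are comparable because $\lambda\gamma_j^2\ge c$. Also $\|f\|_{L^1}\le C\|K\|\le C\sqrt M/\gamma$. The Brezis–Merle inequality $\int\exp(2\pi|u|/\|f\|_{L^1})\le C$ [BM] gives the first part of (15).

Outside the discs $|x-x_j|\le e^{-\theta\gamma_j^2}$, (3) gives $u^2\le3\theta\gamma^2$. Fix θ so small that $u\le\min(\alpha\gamma/2,\min_j\Gamma_j)$ there. In that region $e^{u^2}\le e^{\alpha\gamma u/2}$.

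Inside the $j$-th disc, Lemma 9 gives $u^2\le\Gamma_j^2+o(1)$. Applied with θ and with $\frac14$, it also shows that the part of this disc outside $B_j$ contributes $O(\gamma^{-50})$ to $\int e^{u^2}$. So, on $\Omega_0=\Omega\setminus\bigcup B_j$,

$$\int_{\Omega_0}u^2e^{u^2}\le C\gamma^{-2},\qquad\int_{\Omega_0}G(a_j,\cdot)^2e^{u^2}\le C.$$

Put $S=\int_{\Omega_0}\nu$. Then $\int_{\Omega_0}uf=S+O(\delta\sqrt S)$, and the rest of (15) follows. In particular $D\to4\pi N$, where $N$ is the number of points $x_j$. If $N=1$, then $P_1\le C\Gamma_1\sqrt\lambda(\sqrt S+\delta)\to0$.

Since $S\to0$, the disc $B_\mu(a)$ of any bubble meets some $B_j$, where $\nu\ge e^{c\gamma^2}$. So $\mu\le e^{-c'\gamma^2}$, and Lemma 10 identifies the bubble.

As $D$ is nonincreasing, $D\ge4\pi N$. Then (11) and (15) give $\sum P_j\le C$. For $i\ne j$, the disc $B_{\mu_i}(a_i)$ contributes at least $c\log(1/|a_i-a_j|)-C$ to $P_j$. So the centres stay apart.

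Away from the centres, $f$ is bounded in $L^2$ by (3). As $u\to0$ in $L^1$, we get $u\to0$ uniformly there. ∎

## 6. Good and bad times

Choose a small $\delta_0$ such that $\delta_0^2$ is a regular value of $\delta^2$, and then a large $s_0$. A time $s\ge s_0$ is *good* if $\delta\le\delta_0$. The other times form a locally finite family of open *bad* intervals. Their total length tends to zero as $s_0\to\infty$.

The conclusions of Section 5 hold at all good times with uniform constants, and with each $o(1)$ as small as we wish, once $\delta_0$ is small and $s_0$ is large. Otherwise a sequence of counterexamples would contradict that section. These constants do not increase when $\delta_0$ is reduced.

At a good time, let $\ell_*$ be the largest ℓ among the bubbles. A maximizing bubble has $|\Gamma^2-\gamma^2|\le1$, so $\ell_*\sim\gamma^2$. The conditions defining a bubble are closed. By Lemma 10, on good intervals $\ell_*$ is therefore locally the maximum of finitely many smooth functions.

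By (10), (11) and Lemma 8, there is a constant $M_0$ such that at almost every good time

$$(\log\ell_*)'\le C\gamma^{-2}+C\sigma,\qquad\text{and}\qquad(\log\ell_*)'\le-\gamma^{-2}+C\sigma\ \text{ if }Y\ge M_0.\tag{16}$$

Next fix $M$. At good times with $Y\le M$ there are $N$ bubbles, and $\ell_j=\Gamma_j^2+O(1)\asymp\gamma^2$. For some $r>0$, their centres are at least $4r$ from each other and from ∂Ω. We have $u^2\le\Gamma_j^2+1$ on $B_r(a_j)$, and $u\le\frac14$ outside these discs. By (15),

$$\frac\pi{E_\infty}\sum_j\frac{\ell_*}{\ell_j}\le Y\le\frac{4\pi}{E_\infty}\sum_j\frac{\ell_*}{\ell_j}.\tag{17}$$

Sum (10) over $j$ and use (15). Young's inequality absorbs the errors $O(\delta\gamma^{-2})$ into the terms $-4\pi\Gamma_j^{-4}$ and $C\delta^2$. Since $D\ge4\pi N$, we obtain

$$-C\gamma^{-4}-C\sigma\le\frac{2\pi}3\sum_j(\log\ell_j)'\le D-4\pi N+C\sigma.\tag{18}$$

The bound on $Y$ persists for a unit of time. Let $s_1$ be good, with $Y(s_1)\le M$, and put $\bar\gamma=\gamma(s_1)$. By (4) and (15), $\int e^{\alpha\bar\gamma u/3}\le C$ on $[s_1,s_1+1]$. So the set $\{u\le\alpha\bar\gamma/6\}$ contributes only $O(\bar\gamma^{-2})$ to $E$. Hence $\int u^2e^{u^2}\ge c\bar\gamma^2$, and by (1),

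$$Y\le C(M)\int\nu\qquad\text{on }[s_1,s_1+1].\tag{19}$$

In particular $Y\le M'(M)$ at the good times of this interval. We choose $r$, $\delta_0$ and $s_0$ so that the statements above also hold for $M'$.

**Lemma 13.** Let $(s_1,s_2)$ be a bad interval, and put $\kappa=\int_{s_1}^{s_2}\sigma$. Then

$$|\log\ell_*(s_2)-\log\ell_*(s_1)|\le C(\delta_0)\kappa .$$

If $Y(s_1)\le M$, the bubbles can be labelled so that the same bound holds for each $\ell_j$.

*Proof.* Put $\bar\gamma=\gamma(s_1)$. Both κ and $s_2-s_1$ are small, so $\gamma\le2\bar\gamma$ on the interval. For the first claim take $O=\Omega$. For the second take $O=B_r(a_j(s_1))$; by (4), $u\le1$ outside these discs throughout the interval. So Lemma 4 applies in both cases.

In the second case Lemma 4 gives $\log I_4(s_2)\ge c\bar\gamma^2$. Thus $u(s_2)$ is large somewhere in each of the $N$ discs, and each disc contains exactly one centre at time $s_2$.

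At each endpoint, consider a bubble in $O$ with largest ℓ. There $u^2\le\Gamma^2+1$ on $O$. Hence $I_p\asymp\mu^2e^{p\Gamma^2/2}$: the lower bound comes from the profile, and the upper bound from $\int\nu\le C$. With $\mathcal J=\mu e^{\Gamma^2/2}=2/(\Gamma\sqrt\lambda)$, this gives

$$I_6^2/I_4^3\asymp\mu^{-2},\qquad I_4^2/I_6\asymp\mathcal J^2,\tag{20}$$

with constants independent of $\delta_0$. By Lemma 4, $|\ell(s_2)-\ell(s_1)|\le C+C(\delta_0)\bar\gamma^2\kappa$. This proves the lemma when $\bar\gamma^2\kappa\ge c_2$, where $c_2=c_2(\delta_0)>0$ is a small constant.

Now suppose that $\bar\gamma^2\kappa<c_2$. Then $I_4$ and $I_6$ vary by at most a factor 2 on the interval. So the endpoint values of μ are comparable, and so are those of $\mathcal J$, with constants independent of $\delta_0$. We have $\|\rho'\|_{L^2}\le\gamma\delta/\sqrt\lambda$. On the interval the following bounds hold.

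- For the volume flow, (20) and Lemma 4 give $\mathcal J^{-1}\le C\bar\gamma\|K\|\le C(\delta_0)\bar\gamma\sqrt\lambda\,\delta$.
- For the Dirichlet flow, $\mathcal J^{-1}\le C\bar\gamma$ and $\delta/\sqrt\lambda=\sqrt\sigma\le C(\delta_0)\sigma$.

In both cases

$$\|\rho(s_2)-\rho(s_1)\|_{L^2}\le C(\delta_0)\bar\gamma^2\kappa\,\mathcal J .$$

Normalize $J$ around the bubble at time $s_2$. The two functions $J(s_1,\cdot)$ and $J(s_2,\cdot)$ then differ locally by $O(\bar\gamma^2\kappa)$ in $C^2$. By nondegeneracy, $J(s_1,\cdot)$ has a critical point $q=(a,\mu)$ within rescaled distance $C(\delta_0)\bar\gamma^2\kappa$ of that bubble.

At time $s_1$, the point $q$ satisfies (9) with an $L$ independent of $\delta_0$. The upper bound holds because $\mu\asymp\mu(s_1)$ and $u^2\le\Gamma(s_1)^2+1$ near $O$. For the lower bound, the $L^2$ estimate gives $\int_{B_\mu(a)}\rho(s_1)^2\ge c\mathcal J^2$. The set $\{u\le\Gamma/2\}$ contributes $o(\mathcal J^2)$ to this integral, and $\lambda\Gamma^2\mathcal J^2=4$.

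By Lemma 10, $q$ is a bubble. Hence $\ell(s_1)\ge\ell(s_2)-C(\delta_0)\bar\gamma^2\kappa$. Exchanging the endpoints gives the reverse inequality. ∎

## 7. Proofs of Theorems 1 and 2

**Step 1: $Y$ returns to a bounded range.** Suppose that $Y>M_0$ at all late good times. Then (16), Lemma 13 and $\int\sigma<\infty$ bound $\ell_*$ from above, which contradicts $\gamma\to\infty$. So, for arbitrarily small $\delta_0$, there are arbitrarily late good times with $Y\le M_0$. By Proposition 12, $D\to4\pi N$ for some $N\ge1$.

**Step 2: $Y$ stays bounded.** Put $\mathcal S=\sum_j\log(\ell_*/\ell_j)$. Whenever (17) applies,

$$\frac\pi{E_\infty}e^{\mathcal S/N}\le Y\le\frac{4\pi N}{E_\infty}e^{\mathcal S}.$$

Choose $S_0>0$ with $\pi e^{S_0/N}/E_\infty>M_0$. Set $M=4\pi Ne^{S_0+2}/E_\infty$, and fix $\delta_0$ for this $M$. Start from a late good time $s_0$ with $Y\le M_0$, so that $\mathcal S<S_0$ there.

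As long as $\mathcal S\le S_0+1$, we have $Y<M$. The estimates of Section 6 then continue along the good interval and across the next bad one. At good times with $\mathcal S\ge S_0$ we have $Y>M_0$, so (16) and (18) give

$$\mathcal S'\le-N\gamma^{-2}+C\gamma^{-4}+C\sigma\le C\sigma .$$

Across a bad interval, $\mathcal S$ grows by at most $C\int\sigma$. If $s_0$ is late enough, it follows that

$$\mathcal S\le S_0+C\int_{s_0}^\infty\sigma<S_0+1$$

at all later good times. So $Y\le M$ at all of them.

**Step 3: the Dirichlet flow.** Here $D\equiv4\pi N$. By the upper bound in (18) and Lemma 13, $\sum_j\log\ell_j$ is bounded above. This contradicts $\gamma\to\infty$. Hence $\liminf\gamma<\infty$ whenever $E$ is bounded. Since $E$ is nondecreasing, Proposition 5 proves Theorem 1. ∎

**Step 4: the volume flow.** By (19), $\lambda\asymp\gamma^{-2}$ at all late times. Consider $\ell_*^2\exp(-C\int_0^s\sigma)$ with $C$ large. By (16), its $t$-derivative is bounded above on good intervals. By Lemma 13, it does not increase across bad intervals. With (1), this gives $\gamma^4\le Ct$.

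For each large $s$, choose good times $s_-\le s\le s_+$ with $s_+-s_-\to0$. By $|\ell_j'|\le C\Gamma_j^2\delta$ and Lemma 13, $\ell_j(s_+)\sim\ell_j(s_-)$. So $\gamma(s)\sim\gamma(s_\pm)$, by (1). Assign to the time $s$ the parameters $(a_j,\mu_j)$ of the time $s_+$. Items 1 and 2 of Theorem 2 follow.

By (4), $u(s)\ge(1-o(1))\sqrt{\ell_j}$ on $\overline B_{\mu_j}(a_j)$. Writing $\bar u_j$ for circle averages around $a_j$, we get

$$\int\nabla u\cdot\nabla\mathcal M_j=\frac{4\pi}{\sqrt{\ell_j}}\big(\bar u_j(\mu_j)-\bar u_j(r)\big)\ge4\pi-o(1).$$

The $\mathcal M_j$ have disjoint supports, and $D(\mathcal M_j)\to4\pi$. Therefore

$$D\Big(u-\sum_j\mathcal M_j\Big)\le4\pi N-8\pi N+4\pi N+o(1)=o(1).$$

Together with Proposition 5, this proves Theorem 2. ∎

## 8. Proof of Theorem 3

**(a)** Put $Q(a)=\log\frac{2c_0}{\pi e\mathcal R(a)^2}$. Along the flow, $c\le Q(a)\le C$. By Proposition 12, $P_1\to0$ and $\lambda\Gamma^2\to2\pi/c_0$ as $\delta\to0$ and $s\to\infty$. So, given $\varepsilon>0$, (10) and (11) let us choose $\delta_0$ and $s_0$ such that at good times

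$$|\ell'-6Q(a)|\le\varepsilon+C\ell\sigma,\qquad\Big|\frac1{\lambda\gamma^2}-\frac{c_0}{2\pi}\Big|\le\varepsilon.\tag{21}$$

Integrate the first inequality with the factors $\exp(\pm C\int_s^\infty\sigma)$, which tend to 1. Use Lemma 13 on the bad intervals, whose total length is finite. This gives $\ell\asymp s$.

For a good time $s\in[\tau_n,\tau_{n+1}]$, (4) gives $u(\tau_n,a(s))\ge c\sqrt n$. The pointwise bound (3) at time $\tau_n$ then gives $|a(s)-a(\tau_n)|\le Ce^{-cn}$. So $a(s)$ converges to some $a_\infty\in\Omega$.

Write $Q=Q(a_\infty)$. Integrating (21) again and letting $\varepsilon\to0$, we get $\gamma^2\sim6Qs$. Since $1/\lambda\le Cs$, the bad times contribute only $O(s)$ to $t=\int ds/\lambda$. Hence

$$t\sim\frac{3c_0Q}{2\pi}s^2,\qquad\gamma^4\sim36Q^2s^2\sim\frac{24\pi Q}{c_0}\,t .$$

**(b)** Every function with $E=c_0$ has $D>4\pi$. We claim that, for some $\varepsilon\in(0,4\pi)$, no positive stationary solution has $E=c_0$ and $D<4\pi+\varepsilon$.

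Otherwise there is a sequence of such solutions with $D\to4\pi$, and it has no $C^2$-convergent subsequence. By [DT, Theorem 1.2], it converges weakly to zero and has a single bubble with the profile in (3). Moreover $\lambda\gamma^2\to4/(e\mathcal R(a)^2)$ for some $a\in\Omega$.

For $0<\theta<1$, the profile gives

$$D\big((u-\theta\gamma)_+\big)=\int(u-\theta\gamma)_+f\ge4\pi(1-\theta)-o(1).$$

So $D(\min(u,\theta\gamma))\le4\pi\theta+o(1)$. By Moser's inequality and Vitali's theorem, $E(\min(u,\theta\gamma))\to0$. Therefore $2c_0\le D/(\lambda\theta^2\gamma^2)+o(1)$. Letting $\theta\to1$ gives $2c_0\le\pi e\mathcal R(a)^2\le2c_{4\pi}$, a contradiction. This proves the claim.

Since $D$ is nonincreasing, a solution with $D(u_0)<4\pi+\varepsilon$ cannot converge. So Theorem 2 applies with $N=1$, and (a) applies as well.

Finally, by the sharpness of Moser's inequality there is $0\le u\in C_c^\infty(\Omega)$ with $D(u)<4\pi+\varepsilon$ and $E(u)>c_0$. A smaller multiple of $u$ has $E=c_0$, and is an admissible initial datum. ∎
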